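\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ii}{\textup{i}}
\newcommand{\id}{\textup{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Rat}{\textup{Rat}}

\begin{document}

\title[Dimensions of Julia sets in hyperbolic components]{Hausdorff and conformal dimensions of Julia sets in hyperbolic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every hyperbolic component of rational maps of degree $d\geq 2$, the Hausdorff dimensions of the Julia sets have supremum $2$. This confirms a conjecture of Qiu and Yang, who proved it for a class of components including those of Cantor circle type.

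Qiu and Yang also showed that the infimum over a Cantor circle component is the conformal dimension, and asked whether this holds for all components. We show that it does not. For every $\varepsilon>0$ there is a hyperbolic component of quadratic rational maps in which all Julia sets have conformal dimension $1$ and Hausdorff dimension greater than $2-\varepsilon$.
\end{abstract}

\maketitle

{\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

The Julia sets of the maps in one hyperbolic component are quasisymmetrically equivalent \cite{MSS83}, but their Hausdorff dimensions differ. The dimension is less than $2$ and varies real analytically on the component \cite{Rue82}, so its values fill an interval. This paper is about the two endpoints of that interval.

Qiu and Yang \cite{QY21} found both endpoints when the Julia sets are Cantor circles, and they proposed the same description for arbitrary hyperbolic components. We prove that their description of the upper endpoint always holds, and that their description of the lower endpoint can fail by a wide margin.

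\subsection{Statement of the results}

Let $\Rat_d$ be the space of rational maps of degree $d\geq 2$ and $\MM_d$ its quotient by M\"obius conjugacy. A map is \textit{hyperbolic} if every critical orbit converges to an attracting cycle, and a \textit{hyperbolic component} is a connected component of the set of such maps. Since ${\rm PSL}_2(\C)$ is connected, the hyperbolic components of $\Rat_d$ and $\MM_d$ correspond bijectively, and we use the same letter for both. The \textit{conformal dimension} $\dim_C(X)$ is the infimum of the Hausdorff dimension $\dim_H$ over the quasisymmetric images of $X$.

By \cite[Theorem 1.4]{QY21}, if $\MH$ is a Cantor circle hyperbolic component and $f_0\in\MH$, then
\begin{equation}\label{equ:QY}
\inf_{f\in\MH}\dim_H(J(f))=\dim_C(J(f_0)) \text{\quad and\quad} \sup_{f\in\MH}\dim_H(J(f))=2.
\end{equation}
It is conjectured in \cite[\S1.1]{QY21} that the second equality requires no assumption on $\MH$. Our main result proves this conjecture.

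\begin{thm}\label{thm:sup}
For every $d\geq 2$ and every hyperbolic component $\MH$ of $\MM_d$,
\[
\sup_{f\in\MH}\dim_H(J(f))=2.
\]
\end{thm}

The first results of this kind are due to Shishikura \cite{Shi98}, who treated quadratic polynomials by perturbing a parabolic point whose immediate basin contains only one critical point. Using his theorem, Theorem \ref{thm:sup} was proved in \cite[Theorem 6.2]{QY21} for components whose maps have a simply connected periodic Fatou component touching no other Fatou component. See \cite{FY20} for Sierpi\'nski carpets and \cite{Yan21} for Cantor Julia sets of cubic polynomials. More recently, Gao, Wang and Wang \cite{GWW25} considered subhyperbolic polynomials with connected Julia set and a geometrically attracting cycle that attracts only one critical point. They found quasiconformal deformations for which even the boundary of the immediate basin has dimension close to $2$. In Theorem \ref{thm:sup} the Fatou components may touch, may all be infinitely connected, and may contain any number of critical points.

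Theorem \ref{thm:sup} follows by letting $q\to\infty$ in the next statement. It also shows that the supremum can be approached near finite boundary points of $\MH$, even when $\MH$ is unbounded.

\begin{thm}\label{thm:parabolic}
Let $\MH$ be a hyperbolic component of $\MM_d$. For all but finitely many roots of unity $\omega$, there exist a map $f_\omega\in\partial\MH$ with a cycle of multiplier $\omega$ and maps $f_n\in\MH$ converging to $f_\omega$ such that
\[
\liminf_{n\to\infty}\dim_H(J(f_n))\geq\frac{2q}{q+1},
\]
where $q$ is the order of $\omega$.
\end{thm}

The Question in \cite[\S1.1]{QY21} asks whether the first equality in \eqref{equ:QY} holds for every hyperbolic component. The answer is negative.

\begin{thm}\label{thm:inf}
For every $\varepsilon>0$ there is a hyperbolic component $\MH$ of $\MM_2$ such that every $f\in\MH$ has a connected Julia set and satisfies
\[
\dim_C(J(f))=1 \text{\quad and\quad} \dim_H(J(f))>2-\varepsilon.
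\]
\end{thm}

A connected Julia set satisfies $1\leq\dim_C\leq\dim_H\leq 2$, so no larger gap is possible for such sets. Our examples are quadratic, and we do not address the existence of similar ones in higher degrees.

\subsection{Organization of the paper and ideas of the proofs}

Pinching a map in an arbitrary hyperbolic component may give a divergent path in $\MM_d$. In \S\ref{sec:curve} we reach $\partial\MH$ in another way. We first merge the infinite critical orbits in each attracting basin by surgery. The resulting map lies on an algebraic curve along which hyperbolicity is controlled by one multiplier. The curve has only finitely many punctures, so all but finitely many roots of unity are reached without degeneration.

In \S\ref{sec:sup} we prove the bound $2q/(q+1)$ near a parabolic point with one cycle of $q$ petals. The mechanism behind this number is known from \cite{Shi98} and \cite{McM00a}; see also \cite{HS01} and \cite{LZ13}. We need a version with no hypothesis on critical points and with perturbations on the attracting side, and we give a direct proof of it.

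In \S\ref{sec:inf} we prove Theorem \ref{thm:inf}. One critical point has period three, and the way its Fatou components touch gives conformal dimension one, by theorems of Park and of Dudko, Hlushchanka and Schleicher. The other critical point belongs to a small quadratic Julia set of dimension close to $2$. We show that no deformation inside the hyperbolic component can lower this dimension by much.

\medskip
\noindent\textbf{Notations.}
We write $\D(a,r)$ for the open disk with center $a$ and radius $r$, and put $\D_r=\D(0,r)$, $\D=\D_1$ and $\C^*=\C\setminus\{0\}$. The $n$-th iterate of $f$ is $f^n$, and ``period'' means exact period. Two points lie in the same \textit{grand orbit} if their forward orbits meet. A \textit{hyperbolic set} is a compact forward invariant set on which some iterate is expanding. We write $A\asymp B$ if $A/B$ lies between two positive absolute constants.

\section{Algebraic curves through hyperbolic components}\label{sec:curve}

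In this section we construct holomorphic families which leave a given hyperbolic component through parabolic maps. We use two classical facts \cite[\S\S8, 10]{Mil06}. Every attracting cycle with nonzero multiplier attracts a critical point with infinite forward orbit, and every cycle of parabolic Fatou components contains such a critical point.

\subsection{Merging the critical orbits}

\begin{defi}[Reduced maps]
A hyperbolic rational map is \textit{reduced} if it has no super-attracting cycle and, in the basin of each attracting cycle, all critical points with infinite forward orbit lie in one grand orbit.
\end{defi}

\begin{lem}\label{lem:reduced}
Every hyperbolic component $\MH\subset\Rat_d$ contains a reduced map.
\end{lem}

The proof moves a critical value along a long arc in the quotient torus. It is related to the spinning deformation of Pilgrim and Tan \cite{PT04}.

\begin{proof}
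The maps with a periodic critical point form a countable union of algebraic subsets of $\Rat_d$. These subsets are proper, since they omit $z\mapsto 1+(e^{2\pi\ii/d}-1)/z^d$. Hence $\MH$ contains maps without super-attracting cycles. For such a map $f$ and each of its attracting cycles, take the largest number of non-preperiodic critical points, counted with multiplicity, that lie in a single grand orbit in the basin. Let $\nu(f)\leq 2d-2$ be the sum of these numbers, and choose $f$ with $\nu(f)$ maximal. We assume that $f$ is not reduced and derive a contradiction.

\medskip
\textbf{Step 1}: \textit{The quotient torus}. Let $\mathcal{A}$ be the basin of a cycle for which the definition fails. Let $p$ be the period, $\lambda$ the multiplier, $z_0$ a point of the cycle, and $\phi_0$ a local linearizing coordinate of $f^p$ at $z_0$. For $z\in\mathcal{A}$, take $0\leq j<p$ such that $f^{np+j}(z)\to z_0$ as $n\to\infty$, and put
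\begin{equation}\label{equ:phi}
\phi(z):=\lambda^{-n}\phi_0(f^{np+j}(z)) \quad\text{for large } n.
\end{equation}
Then $\phi:\mathcal{A}\to\C$ is holomorphic and vanishes exactly at the preperiodic points. Moreover $\phi(f(z))$ equals $\phi(z)$ or $\lambda\phi(z)$. In particular, there is $M$ such that $|\phi|\leq M$ on the forward orbits of all critical points in $\mathcal{A}$. The fibers of the induced map
\[
\pi:\mathcal{A}\setminus\phi^{-1}(0)\to T:=\C^*/\lambda^{\Z}
\]
are grand orbits. Let $x_0\in T$ represent a grand orbit containing the largest number of critical points. By assumption there is a non-preperiodic critical point $c\in\mathcal{A}$ with $x:=\pi(c)\neq x_0$. Put $v:=f(c)$.

\medskip
\textbf{Step 2}: \textit{A wandering arc}. There is a simple arc $\gamma\subset T$ from $x$ to $x_0$ whose lift $\Gamma\subset\C^*$ starting at $\phi(v)$ ends at a point of modulus greater than $M$. Indeed, start with any smooth simple arc from $x$ to $x_0$. Apply to it an isotopy of $T$ which fixes $x$ and drags $x_0$ many times around a loop whose lifts join $u$ to $u/\lambda$. Each turn multiplies the endpoint of the lifted arc by $1/\lambda$.

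For large $n$, lift the arc $\phi_0^{-1}(\lambda^n\Gamma)$ by the rational map $f^{np+j}$ in \eqref{equ:phi}, starting at $v$. We obtain an arc $\widetilde\gamma\subset\mathcal{A}$ from $v$ to a point $y$, such that $\pi$ maps $\widetilde\gamma$ bijectively onto $\gamma$ and $|\phi(y)|>M$.

Let $Z$ be the union of the cycle and the forward orbits of the critical points in $\pi^{-1}(x_0)$. This compact set is disjoint from $\widetilde\gamma$, because $\widetilde\gamma\cap\pi^{-1}(x_0)=\{y\}$. Also $f^n(\widetilde\gamma)\cap\widetilde\gamma=\emptyset$ for all $n\geq 1$, because $\pi\circ f=\pi$, the map $\pi$ is injective on $\widetilde\gamma$, and $\widetilde\gamma$ contains no periodic point. The iterates converge to the cycle uniformly near $\widetilde\gamma$. Hence $\widetilde\gamma$ has a connected open neighborhood $U\Subset\mathcal{A}\setminus Z$ with $f^n(U)\cap U=\emptyset$ for all $n\geq 1$. Let $V$ be the component of $f^{-1}(U)$ containing $c$. Then
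\begin{equation}\label{equ:once}
\overline{V}\cap Z=\emptyset \text{\quad and\quad} f^n(U)\cap V=\emptyset \text{ for all } n\geq 0.
\end{equation}

\textbf{Step 3}: \textit{The surgery}. Let $(h_t)_{t\in[0,1]}$ be a smooth isotopy with compact support in $U$ such that $h_0=\id$ and $h_1(v)=y$. Define a quasiregular map by $F_t:=h_t\circ f$ on $V$ and $F_t:=f$ elsewhere. It has the same critical points as $f$. By \eqref{equ:once}, each $F_t$-orbit visits $V$ at most once, and after such a visit it converges to the cycle.

Let $\mu_t$ be the Beltrami coefficient which equals that of $F_t$ on $V$, equals its pullback by $f^n$ on $f^{-n}(V)$, and vanishes elsewhere. It is $F_t$-invariant and pointwise continuous in $t$, and $\sup_t\|\mu_t\|_\infty<1$. By \cite{AB60}, the normalized solutions $\xi_t$ give a continuous path of rational maps $f_t=\xi_t\circ F_t\circ\xi_t^{-1}$ starting at $f$. Each $\xi_t$ is conformal near the attracting cycles of $f$, and every critical orbit of $F_t$ converges to one of these cycles. Thus $f_1\in\MH$, and $f_1$ has the same attracting multipliers as $f$.

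The orbits of the critical points in $\pi^{-1}(x_0)$, of the critical points outside $\mathcal{A}$, and of $y$ are the same for $F_1$ as for $f$. In addition, $F_1(c)=y\in\pi^{-1}(x_0)$. Therefore $\nu(f_1)>\nu(f)$, a contradiction.
\end{proof}

\subsection{Parabolic maps on the boundary}

\begin{prop}\label{prop:family}
Let $\MH\subset\Rat_d$ be a hyperbolic component. There is $p\geq 1$ such that the following holds for all but finitely many roots of unity $\omega$. There exist a disk $\Delta$ centered at $\omega$ and a holomorphic map $\Delta\ni\lambda\mapsto(f_\lambda,z_\lambda)\in\Rat_d\times\EC$ such that
\begin{enumerate}
\item $z_\lambda$ is a periodic point of $f_\lambda$ with period $p$ and multiplier $\lambda$;
\item $f_\lambda\in\MH$ for all $\lambda\in\Delta\cap\D$; and
\item $z_\omega$ is a fixed point of $f_\omega^{pq}$ of multiplicity exactly $q+1$, where $q$ is the order of $\omega$.
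\end{enumerate}
\end{prop}

\begin{proof}
Take a reduced map $f_*\in\MH$ with attracting cycles of periods $p=p_1,\dots,p_m$ and multipliers $\lambda_1,\dots,\lambda_m$. Mark one point in each cycle, and mark the critical points. Let $X$ be the set of tuples
\[
(f;c_1,\dots,c_{2d-2};z_1,\dots,z_m)\in\Rat_d\times\EC^{2d-2}\times\EC^m
\]
satisfying the following conditions:
\begin{itemize}
\item $c_1,\dots,c_{2d-2}$ are the critical points of $f$, listed with multiplicity;
\item $f^{p_i}(z_i)=z_i$ for all $i$, with multiplier $\lambda_i$ if $i\geq 2$; and
\item every relation $f^a(c_j)=f^b(c_l)$ or $f^a(c_j)=z_i$ which holds for $f_*$ also holds for $f$.
\end{itemize}
Then $X$ is a quasi-projective algebraic set containing the marked map $f_*$. The multiplier $\lambda$ of $f^p$ at $z_1$ is a regular function on $X$.

The usual quasiconformal deformation supported in the basin of the first cycle changes its multiplier \cite[Chap.\,4]{BF14}. It preserves the other attracting multipliers and all the relations. So $\lambda$ is nonconstant on some irreducible component of $X$ through $f_*$, and hence on some irreducible algebraic curve in $X$ through $f_*$. Let $S$ be the smooth projective model of this curve. We obtain a finite set $E\subset S$, a family of marked maps parametrized algebraically by $S\setminus E$, a point $t_*\in S\setminus E$ corresponding to $f_*$, and a nonconstant meromorphic function $\lambda$ on $S$. Add to $E$ the zeros of $\lambda$ and the parameters at which two of the points $f^a(z_i)$, with $1\leq i\leq m$ and $0\leq a<p_i$, coincide. The set $E$ is still finite and omits $t_*$.

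Since $f_*$ is reduced, the relations divide the marked critical points into $m+1$ groups. For every parameter in $S\setminus E$, each of the first $m$ groups lies in one grand orbit, and the points of the last group, which may be empty, land on the marked cycles. If $|\lambda|<1$, then the $m$ marked cycles are distinct and attracting, with nonzero multipliers. Each of them attracts an infinite critical orbit, and hence one of the first $m$ groups. So all the critical points are attracted and the map is hyperbolic. Let $\Omega$ be the component of $\lambda^{-1}(\D)\subset S$ containing $t_*$. Since $\Omega\setminus E$ is connected, it parametrizes maps in $\MH$.

The map $\lambda:\Omega\to\D$ is proper and $S$ is compact, so $\lambda(\partial\Omega)=\partial\D$. Let $\omega$ be a root of unity which is neither in $\lambda(E)$ nor a critical value of $\lambda$. Choose $t_0\in\partial\Omega$ with $\lambda(t_0)=\omega$. Then $\lambda$ identifies a neighborhood of $t_0$ in $S\setminus E$ with a disk $\Delta$ centered at $\omega$. The connected set $\Delta\cap\D$ meets $\Omega$, so it lies in $\Omega$. This proves (a) and (b).

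By the flower theorem, the multiplicity in (c) is $\ell q+1$, where $\ell\geq 1$ is the number of cycles of parabolic Fatou components attached to the cycle of $z_\omega$. Together with the $m-1$ remaining attracting cycles, they require $\ell+m-1$ distinct grand orbits of non-preperiodic critical points. There are at most $m$ of these, so $\ell=1$.
\end{proof}

\section{Hausdorff dimension in a hyperbolic component: The supremum}\label{sec:sup}

The purpose of this section is to prove the following estimate and to deduce Theorems \ref{thm:sup} and \ref{thm:parabolic}.

\begin{prop}\label{prop:dim}
Let $\omega$ be a root of unity of order $q$. Let $(f_\lambda)$ be a holomorphic family of rational maps of degree at least two, defined for $\lambda$ near $\omega$, such that $f_\lambda(0)=0$, $f_\lambda'(0)=\lambda$ and
\[
f_\omega^q(z)=z+Az^{q+1}+O(z^{q+2}) \quad\text{with } A\neq 0.
\]
Then there is a sequence $\lambda_n\to\omega$ with $|\lambda_n|<1$ such that
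\[
\liminf_{n\to\infty}\dim_H(J(f_{\lambda_n}))\geq\frac{2q}{q+1}.
\]
\end{prop}

We use the following standard criterion \cite[Lemmas 2.1 and 2.2]{Shi98}.

\begin{lem}\label{lem:IFS}
Let $f$ be a rational map and $B$ a disk in a local coordinate. Let $\psi_1,\dots,\psi_M:B\to B$ be inverse branches of iterates of $f$ whose images are pairwise disjoint and relatively compact in $B$. If $|\psi_i'|\geq b$ on $B$ for all $i$, where $0<b<1$, then $\dim_H(J(f))\geq\log M/\log(1/b)$.
\end{lem}

\subsection{A model orbit}

For a large integer $n$ and for $k\geq 1$, put
\begin{equation}\label{equ:Lambda}
N:=\Big\lfloor\frac{n^2}{\log^2 n}\Big\rfloor,\qquad
\Lambda:=\exp\Big(\frac{2\pi\ii}{n}-\frac1N\Big),\qquad
W_k:=\frac{1-\Lambda^k}{1-\Lambda}.
\end{equation}
Thus $W_{k+1}=\Lambda W_k+1$, and for fixed $k$ we have $W_k\to k$ as $n\to\infty$. This orbit spirals slowly toward $1/(1-\Lambda)$ and makes one turn in $n$ steps.

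\begin{lem}\label{lem:model}
There is an absolute constant $a>0$ such that for all large $n$ and all $1\leq k\leq N$,
\begin{enumerate}
\item $a\min\{k,\log^2 n\}\leq|W_k|\leq n$;
\item $\displaystyle\sum_{j=1}^k\frac1{|W_j|}\leq\frac1a\Big(\frac{1+\log k}{k}+\frac1{\log n}\Big)|W_k|$; and
\item $\displaystyle\sum_{j=1}^N\frac1{|W_j|^2}\leq\frac1a$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $n|1-\Lambda|\to 2\pi$, which gives the upper bound in (a). Write $k=mn+l$ with integers $0\leq m\leq n$ and $-n/2<l\leq n/2$. Then $\Lambda^k=e^\zeta$ with $\zeta=2\pi\ii l/n-k/N$. Since $|1-e^\zeta|\asymp|\zeta|$ for $|\re\zeta|\leq 1$ and $|\im\zeta|\leq\pi$, we get
\[
|W_k|\asymp|l|+\frac{nk}{N}\asymp|l|+m\log^2 n.
\]
This gives the lower bound in (a), and it gives (b) when $m=0$.

The sum of $|W_j|^{-1}$ over the indices with a given value of $m$ is $O(\log n)$. So for $m\geq 1$ the sum in (b) is $O(m\log n)=O(|W_k|/\log n)$. The sum of $|W_j|^{-2}$ over the same indices is $O(1)$ if $m=0$, and $O(1/(m\log^2 n))$ if $m\geq 1$. Summing over $m\leq n$ gives (c).
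\end{proof}

\subsection{Inverse branches near the parabolic point and the proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
We take
\[
\lambda_n:=\omega\exp\Big(\frac1{q^2}\Big(\frac{2\pi\ii}{n}-\frac1N\Big)\Big),
\]
so that $|\lambda_n|<1$ and $\lambda_n^{q^2}=\Lambda$. All constants below are independent of $n$.

\medskip
\textbf{Step 1}: \textit{An almost affine coordinate}. If $2\leq j\leq 2q$ and $j\neq q+1$, then $\lambda^{j-1}\neq 1$ for $\lambda$ near $\omega$. So the terms $z^j$ can be removed successively from $f_\lambda$ by a local change of coordinate depending holomorphically on $\lambda$. We work in this coordinate. On a fixed small disk $D$ centered at $0$, the inverse branch $G_\lambda$ of $f_\lambda^q$ fixing $0$ is univalent and has the form
\[
G_\lambda(z)=\lambda^{-q}z\big(1+b(\lambda)z^q+O(z^{2q})\big), \quad\text{where } b(\omega)\neq 0.
\]
Put $w_\lambda(z):=-1/\big(q\lambda^{q^2}b(\lambda)z^q\big)$. Then $w_\lambda\circ G_\lambda-\lambda^{q^2}w_\lambda-1$ is holomorphic and vanishes to order at least $q$ at $0$. After shrinking $D$, there is therefore a constant $C$ such that on $D\setminus\{0\}$, for all $\lambda$ near $\omega$,
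\begin{equation}\label{equ:affine}
\big|w_\lambda\circ G_\lambda-\lambda^{q^2}w_\lambda-1\big|\leq\frac{C}{|w_\lambda|}
\text{\quad and\quad}
\Big|\frac{(w_\lambda\circ G_\lambda)'}{w_\lambda'}-\lambda^{q^2}\Big|\leq\frac{C}{|w_\lambda|^2}.
\end{equation}

\textbf{Step 2}: \textit{The base disk}. The iterated preimages of $0$ are dense in the perfect set $J(f_\omega)$. By the flower theorem, every point of $J(f_\omega)\setminus\{0\}$ close to $0$ lies in a repelling petal contained in $D$. So we can choose $x\neq 0$ in such a petal and $r\geq 1$ with $f_\omega^r(x)=0$. Let $B$ be a disk centered at $x$, so small that $\overline B$ lies in the petal and
\begin{itemize}
\item $G_\omega^k\to 0$ uniformly on $\overline B$, and $G_\omega^k(\overline B)\cap\overline B=\emptyset$ for all $k\geq 1$;
\item $f_\omega^r(\overline B)\subset D$, and $x$ is the only zero of $f_\omega^r$ in $\overline B$.
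\end{itemize}
Let $B'$ be the concentric disk of half the radius. Choose $\rho>0$ such that $\D_\rho\subset D\setminus\overline B$ and $|f_\lambda^r|>\rho$ on $\partial B'$ for all $\lambda$ near $\omega$. By the argument principle, $f_\lambda^r(B')\supset\D_\rho$ for these $\lambda$.

\medskip
\textbf{Step 3}: \textit{Backward orbits follow the model}. By \eqref{equ:affine}, $(w_\omega\circ G_\omega^k)/k\to 1$ uniformly on $\overline B$. Fix $k_0$ so large that
\[
|w_\omega\circ G_\omega^{k_0}-k_0|<\frac{ak_0}{4}\ \text{ on }\overline B,
\qquad \frac{2C}{a}\cdot\frac{1+\log k_0}{k_0}<\frac14,
\]
and that, for $\lambda$ near $\omega$, the inequality $|w_\lambda(z)|\geq ak_0/2$ implies $|z|<\rho$ and $|w_\lambda(z)|^2\geq 4C$.

From now on let $\lambda=\lambda_n$ with $n$ large, and omit the subscript $\lambda$. For $z\in\overline B$ write $z_k:=G^k(z)$ and $w_k:=w(z_k)$. We claim that for $k_0\leq k\leq N$ the point $z_k$ is defined and
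\begin{equation}\label{equ:shadow}
|w_k-W_k|\leq\tfrac12|W_k|.
\end{equation}
In this range $|W_k|\geq ak_0$ by Lemma \ref{lem:model}(a). So \eqref{equ:shadow} implies that $z_k\in\D_\rho$, and in particular that $z_{k+1}$ is defined. By continuity in $\lambda$ we have $|w_{k_0}-W_{k_0}|\leq ak_0/4$, which is the claim for $k=k_0$. Suppose that the claim holds for the indices $k_0,\dots,k-1$. Using $|\Lambda|<1$, \eqref{equ:affine} and Lemma \ref{lem:model}(b), we obtain
\[
|w_k-W_k|\leq\frac{ak_0}{4}+\sum_{j=k_0}^{k-1}\frac{2C}{|W_j|}\leq\frac14|W_k|+\frac14|W_k|.
\]
This proves the claim.

Next we use the second inequality in \eqref{equ:affine}, together with $|\Lambda|^N=1/e$, \eqref{equ:shadow} and Lemma \ref{lem:model}(c). For $k_0\leq k\leq N$ they give
\[
\Big|\frac{(w\circ G^k)'(z)}{(w\circ G^{k_0})'(z)}\Big|
\geq|\Lambda|^N\prod_{j=k_0}^{k-1}\Big(1-\frac{2C}{|w_j|^2}\Big)\geq C_1>0.
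\]
The denominator on the left is bounded away from zero, since $k_0$ is fixed. Also $|w'(z_k)|=O(|w_k|^{1+1/q})=O(n^{1+1/q})$. Hence there is $C_2>0$ such that
\begin{equation}\label{equ:deriv}
|(G^k)'(z)|\geq C_2\,n^{-1-1/q} \quad\text{for } z\in\overline B \text{ and } k_0\leq k\leq N.
\end{equation}

\textbf{Step 4}: \textit{The iterated function system}. We have $G^j(B)\cap B=\emptyset$ for $1\leq j\leq N$. For $j<k_0$ this follows from Step 2 by continuity, and for $j\geq k_0$ it follows from $G^j(B)\subset\D_\rho$. Since $G$ is injective, the simply connected domains $B_k:=G^k(B)\subset\D_\rho$, $k_0\leq k\leq N$, are pairwise disjoint. So all but a bounded number of them contain no critical value of $f^r$.

For each such $k$, choose a branch $\chi_k$ of $f^{-r}$ on $B_k$ whose image meets $B'$. The image cannot meet $\partial B'$, where $|f^r|>\rho$, so it lies in $B'$. Thus the maps
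\[
\psi_k:=\chi_k\circ G^k:B\to B'
\]
are $N-O(1)$ inverse branches of iterates of $f$, with pairwise disjoint images. Since $(f^r)'$ is bounded on $B'$, \eqref{equ:deriv} gives $|\psi_k'|\geq C_3\,n^{-1-1/q}$ for some $C_3>0$. By Lemma \ref{lem:IFS},
\[
\dim_H(J(f_{\lambda_n}))\geq\frac{\log(N-O(1))}{(1+1/q)\log n+O(1)}.
\]
By \eqref{equ:Lambda}, the right-hand side tends to $2q/(q+1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sup} and \ref{thm:parabolic}]
Take the family in Proposition \ref{prop:family} and move $z_\lambda$ to $0$ by a holomorphic family of M\"obius conjugacies. By (a) and (c), Proposition \ref{prop:dim} applies to $f_\lambda^p$, which has the same Julia set as $f_\lambda$. By (b), the maps $f_{\lambda_n}$ lie in $\MH$. Their limit $f_\omega$ is not hyperbolic, so it lies on $\partial\MH$. This proves Theorem \ref{thm:parabolic}, and Theorem \ref{thm:sup} follows because $q$ can be arbitrarily large.
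\end{proof}

\section{Hausdorff dimension in a hyperbolic component: The infimum}\label{sec:inf}

In this section we prove Theorem \ref{thm:inf}, using the family
\begin{equation}\label{equ:F}
F_{s,v}(u):=v+\frac{s^2(u-1)^2}{4u}=v+\frac{s^2}{4}\Big(u+\frac1u-2\Big), \quad\text{where } s\in\C^*,\ v\in\C.
\end{equation}
The critical points are $\pm1$. We have $1\mapsto v$ and $0\mapsto\infty$, and $\infty$ is fixed with multiplier $4/s^2$.

A quadratic rational map with a marked repelling fixed point and a marked critical point takes the form \eqref{equ:F} when the fixed point is sent to $\infty$, its other preimage to $0$, and the critical point to $1$. These markings can be continued along paths of hyperbolic maps. Hence every map in the hyperbolic component of a hyperbolic map $F_{s,v}$ with $|s|<2$ can be reached from it, up to conjugacy, by a path of hyperbolic maps in the $(s,v)$-space.

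\subsection{Confining the cycle of period three}

Let $\sigma_1$ and $\sigma_2$ be the first two elementary symmetric functions of the three fixed point multipliers of a quadratic rational map. By Milnor's formula \cite{Mil93}, the multipliers of the two cycles of period three are the roots of $\rho^2-A\rho+B$, where
\begin{align*}
A&=\sigma_1(2\sigma_1+\sigma_2)+3\sigma_1+2,\\
B&=(\sigma_1+\sigma_2)^2(2\sigma_1+\sigma_2)-\sigma_1(\sigma_1+2\sigma_2)+12\sigma_1+28.
\end{align*}
A cycle can degenerate to a fixed point, or merge with the other cycle, only if the corresponding root is $1$. We regard $A$ and $B$ as holomorphic functions of $(s,v)$.

The fixed point multipliers of $F_{s,0}$ are $4/s^2$ and $-1\pm s$. So $\sigma_1=4/s^2-2$ and $\sigma_2=1-s^2-8/s^2$, which gives
\[
A(s,0)=2(s^2-1),\qquad B(s,0)=-(s^8+5s^6+19s^4+23s^2+16)/s^2.
\]
Therefore the two roots for $v=0$ are $\rho(s)$ and $\rho(-s)$, where
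\[
\rho(s):=Q(s)/s \text{\quad and\quad} Q(s):=s^4+s^3+3s^2-s+4.
\]

\begin{lem}\label{lem:K}
There exist a compact set $K\subset\C^*$, a number $\delta>0$ and a holomorphic function $\widehat s:\D_\delta\to K$ such that
\begin{enumerate}
\item $|s^2|<1.61$ and $|\im(4/s^2)|>4/3$ for all $s\in K$;
\item if $s\in\partial K$ and $|v|\leq\delta$, then $F_{s,v}$ has no attracting cycle of period three; and
\item for $F_{\widehat s(v),v}$, the point $-1$ has period three, its cycle does not contain $1$, and the multiplier of the other cycle of period three has negative real part.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_0:=0.44+0.97\ii$ and $\Delta:=\D(s_0,0.2)$. Then $|s_0|<1.066$ and $s_0^2=-0.7473+0.8536\ii$. On $\overline\Delta$ we have $|s|<1.266$ and $|s^2-s_0^2|<0.47$. Since $|s_0^2-3\ii/2|<0.99$, it follows that on $\overline\Delta$,
\[
|s^2|<1.61,\qquad \re(s^2)<0,\qquad |s^2-3\ii/2|<3/2.
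\]
The last inequality is equivalent to $\im(4/s^2)<-4/3$. Thus (a) holds for any $K\subset\Delta$.

The Taylor coefficients of $Q$ at $s_0$ have the exact values
\begin{align*}
Q(s_0)&=-0.00887967-0.03428756\ii, & Q'(s_0)&=-5.229116+6.983612\ii,\\
Q''(s_0)/2&=-0.1638+8.0316\ii, & Q'''(s_0)/6&=2.76+3.88\ii.
\end{align*}
On $\partial\Delta$, the linear term has modulus greater than $8.7\cdot0.2=1.74$. The moduli of the other terms add up to less than
\[
0.04+8.1\cdot0.2^2+4.8\cdot0.2^3+0.2^4<0.41.
\]
So $|Q(s)|>1.33>|s|$ on $\partial\Delta$, and by Rouch\'e's theorem $Q$ has a simple zero $s_1\in\Delta$.

It follows that $Y:=\{s\in\Delta:|\rho(s)|\leq 1\}$ is compact and contains $s_1$. Since $|\rho(s)+\rho(-s)|=2|s^2-1|>2$, we have $|\rho(-s)|>1$ on $Y$. Let $K\subset\Delta$ be a compact neighborhood of $Y$ on which $|\rho(-s)|>1$. On $\partial K$ both roots have modulus greater than $1$. By continuity, (b) holds for small $\delta$.

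The function $B(s,0)=\rho(s)\rho(-s)$ has a simple zero at $s_1$. For small $\delta$, the implicit function theorem gives $\widehat s:\D_\delta\to K$ with $\widehat s(0)=s_1$ and $B(\widehat s(v),v)=0$. So $F_{\widehat s(v),v}$ has a critical point of period three. For small $v$ it is not $1$, because the third iterate of $1$ is close to $\infty$. The other multiplier is $A(\widehat s(v),v)$, which is close to $2(s_1^2-1)$. This proves (c).
\end{proof}

\subsection{Renormalization at the other critical point}

The next lemma is the familiar rescaling near a Misiurewicz parameter (compare \cite{DH85} and \cite{McM00b}). We need it to be uniform over all of $K$. Write $P_c(z):=z^2+c$.

\begin{lem}\label{lem:renorm}
After decreasing $\delta$, there are holomorphic functions $b_n$, $e_n$ and $\theta_n$ near $\Pi:=K\times\overline\D_\delta$, tending to $0$ uniformly on $\Pi$, with the following property. The functions $e_n$ and $\theta_n$ do not vanish, and if we put
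\[
c_n:=\frac{v-b_n}{e_n} \text{\quad and\quad} R_n(z):=\frac{F_{s,v}^{\,n+1}(1+\theta_nz)-1}{\theta_n},
\]
then $R_n-P_{c_n}\to 0$ uniformly for $z\in\D_4$ and for $(s,v)\in\Pi$ with $|c_n|\leq 3$.
\end{lem}

\begin{proof}
Let $E:=\EC\setminus\D_{1.8}$. The map $u\mapsto u+1/u$ sends the interior of $E$ conformally onto the complement of a filled ellipse. This ellipse lies in $\{\zeta:|\zeta|<2.36,\ |\im\zeta|<1.25\}$. The equation $F_{s,v}(u)=w$ reads
\[
u+1/u=2+4(w-v)/s^2.
\]
Let $s\in K$ and $v=0$. By Lemma \ref{lem:K}(a), the right-hand side has modulus greater than $7.2/1.61-2>2.47$ if $w\in E$, and its imaginary part has modulus greater than $4/3$ if $w=1$. So if $\delta$ and a closed disk $D$ centered at $1$ are small enough, then for all $(s,v)\in\Pi$ the map $F_{s,v}$ has a univalent inverse branch $g$ on $E\cup D$, with values in a fixed compact subset of the interior of $E$. It fixes $\infty$. By the Schwarz lemma, $g^n\to\infty$ uniformly on $D$ and uniformly in the parameters.

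Since $F_{s,v}(1/u)=F_{s,v}(u)$, the univalent maps $h_n:=1/g^n$ satisfy $F_{s,v}^{\,n}\circ h_n=\id$ on $D$, and $h_n\to 0$ uniformly. Define
\[
b_n:=h_n(1),\qquad \theta_n:=4h_n'(1)/s^2,\qquad e_n:=h_n'(1)\,\theta_n.
\]
By \eqref{equ:F},
\[
F_{s,v}(1+\theta_nz)=h_n(1)+h_n'(1)\,\theta_n\Big(c_n+\frac{z^2}{1+\theta_nz}\Big).
\]
By Koebe's theorems, $h_n^{-1}(h_n(1)+h_n'(1)\zeta)=1+\zeta+O(\zeta^2)$ for small $\zeta$, with constants depending only on $D$. Hence $R_n(z)=z^2+c_n+O(\theta_n)$ in the stated range.
\end{proof}

We now choose the range in which $c_n$ will be confined.

\begin{lem}\label{lem:L}
For every $\varepsilon>0$ there exist $\eta>0$, $m\geq 1$, a compact set $L\subset\D_3$ and an interior point $c_0$ of $L$ such that
\begin{enumerate}
\item $0$ has period $m$ under $P_{c_0}$;
\item for $c\in\partial L$, all fixed points of $P_c^m$ are simple, and all cycles of $P_c$ of period $m$ in $\C$ are repelling; and
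\item if $c\in L$ and $R$ is holomorphic on $\D_4$ with $|R-P_c|<\eta$, then $R$ has a hyperbolic set of Hausdorff dimension greater than $2-\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \cite[Theorem 2]{Shi98} to $z+z^2$. It says in particular that $e^{2\pi\ii\alpha}z+z^2$ has a hyperbolic set of dimension greater than $2-\varepsilon$ whenever $\alpha\in(0,1)$ is irrational and its first two partial quotients are large enough. Let $P_{c_*}$ be conjugate to such a polynomial, and let $X$ be the hyperbolic set.

There is $\eta_0>0$ such that $X$ moves holomorphically, as a hyperbolic set, over any holomorphic disk of maps $\D_4\to\C$ through $P_{c_*}$ that stay within $\eta_0$ of $P_{c_*}$ (see \cite[\S2]{Shi98} or \cite[\S2]{GWW25}). If $|R-P_{c_*}|<2\eta$, apply this to $P_{c_*}+t(R-P_{c_*})$ for $|t|<\eta_0/(2\eta)$. At $t=1$ the motion is bi-H\"older, with exponent tending to $1$ as $\eta\to 0$ \cite[Lemma 3.1]{Shi98}. So for small $\eta\in(0,1)$, (c) holds for every $L\subset\D(c_*,\eta)$.

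By the Yoccoz inequality \cite{Hub93}, the $p/m$-limb of the Mandelbrot set has diameter $O(1/m)$. If $p/m$ is close to $\alpha$, then $\D(c_*,\eta)$ contains this limb, and hence the closure of a hyperbolic component $W$ of period $m$ of the Mandelbrot set. Let $c_0$ be the center of $W$. The conclusion of (b) can fail only on a finite set and on the closures of the finitely many components of period $m$. These closures are pairwise disjoint \cite{DH84}. So a small compact neighborhood $L$ of $\overline W$ satisfies (b).
\end{proof}

\subsection{Conformal dimension one and the proof}

We need two known results. The first combines the characterization of crochet maps by Dudko, Hlushchanka and Schleicher \cite[\S1.3]{DHS22} with Park's theorem that hyperbolic crochet maps have Ahlfors-regular conformal dimension one \cite{Par22}. Note that $\dim_C$ is at most the Ahlfors-regular conformal dimension, and is at least $1$ for a nondegenerate continuum.

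\begin{thm}[Dudko--Hlushchanka--Schleicher, Park]\label{thm:crochet}
Let $f$ be a postcritically finite hyperbolic rational map. Let $\sim$ be the smallest closed equivalence relation on $\EC$ for which each Fatou component lies in one class. If $\sim$ has only one class, then $\dim_C(J(f))=1$.
\end{thm}

The second is a special case of the Pommerenke--Levin--Yoccoz inequality (see \cite{Pom86} and \cite{Pet93}).

\begin{thm}\label{thm:PLY}
Suppose that a rational map is conformally conjugate, on an invariant Fatou component, to $z\mapsto z^2$ on $\D$. If the fixed internal ray lands at a repelling fixed point with multiplier $\mu$, then $|\log\mu-\log2|\leq\log2$ for some branch of $\log\mu$. In particular, $\re\mu>0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Fix $\varepsilon>0$ and take $\eta$, $m$, $L$ and $c_0$ from Lemma \ref{lem:L}. Consider the compact set
\[
T_n:=\{(s,v)\in\Pi:c_n(s,v)\in L\}.
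\]
If $n$ is large, then every parameter in $T_n$ has the following properties:
\begin{itemize}
\item[(i)] $|v|<\delta$, and $|R_n(z)|>3$ for $|z|=3$;
\item[(ii)] $\dim_H(J(F_{s,v}))>2-\varepsilon$; and
\item[(iii)] if $c_n\in\partial L$, then $R_n$ has no attracting cycle of period $m$ in $\overline\D_3$.
\end{itemize}
Property (i) follows from $v=b_n+c_ne_n$ and Lemma \ref{lem:renorm}. Property (ii) follows from Lemma \ref{lem:L}(c), since $z\mapsto 1+\theta_nz$ sends a hyperbolic set of $R_n$ into $J(F_{s,v})$. If (iii) failed for infinitely many $n$, then a subsequence of the cycles would converge to a non-repelling cycle of some $P_c$ with $c\in\partial L$. Either the limit cycle has period $m$, or two fixed points of $R_n^m$ merge into a multiple fixed point of $P_c^m$. Both cases contradict Lemma \ref{lem:L}(b).

\medskip
\textbf{Step 1}: \textit{A postcritically finite map in $T_n$}. Restrict $b_n$, $e_n$ and $c_n$ to the curve $s=\widehat s(v)$, and regard them as functions of $v\in\D_\delta$. By Rouch\'e's theorem there are $v_n\to 0$ with $b_n(v_n)=v_n$. Put $\tau_n:=e_n(v_n)$ and $v=v_n+t\tau_n$, where $|t|\leq 3$. By Cauchy's estimate,
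\[
v-b_n(v)=t\tau_n(1+o(1)).
\]
A branch of $\log e_n$ maps $\D_\delta$ into the left half-plane. So the Schwarz--Pick lemma gives
\[
\log e_n(v)-\log e_n(v_n)=O\big(|\tau_n|\log(1/|\tau_n|)\big)=o(1).
\]
Thus $c_n(v_n+t\tau_n)\to t$ uniformly. Hence $R_n^m(0)$, as a function of $t$, converges to $P_t^m(0)$ near $c_0$. By Hurwitz's theorem it vanishes at parameters $t_n\to c_0$.

Fix a large $n$, and let $f_0$ be the map \eqref{equ:F} given by $t_n$. Its parameter lies in $T_n$, and $0$ lies on a cycle of $R_n$ of period $m$ in $\D_3$. So $1$ is periodic under $f_0$. By Lemma \ref{lem:K}(c), $-1$ lies on a different cycle, of period three. Thus $f_0$ is hyperbolic and postcritically finite, and $J(f_0)$ is connected. Let $\MH$ be its hyperbolic component.

\medskip
\textbf{Step 2}: \textit{The whole component stays in $T_n$}. Let $(f_t)_{t\in[0,1]}$ be a path of hyperbolic maps in the $(s,v)$-space starting at $f_0$. The two attracting cycles move continuously and keep their periods. Let $u_t$ be the attracting periodic point continuing $u_0=1$. Let $I$ be the set of $t$ for which the parameter of $f_t$ lies in $T_n$ and the orbit of $u_t$ under $f_t^{n+1}$ lies in $1+\theta_n\overline\D_3$. The set $I$ is closed and contains $0$.

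Let $t\in I$. Then $s\notin\partial K$ by Lemma \ref{lem:K}(b), and $c_n\notin\partial L$ by (iii). By (i), $|v|<\delta$ and the orbit of $u_t$ under $f_t^{n+1}$ avoids the circle $1+\theta_n\partial\D_3$. So $I$ is open, and therefore $I=[0,1]$. It follows that every map in $\MH$ is conjugate to a map with parameter in $T_n$. By (ii), $\dim_H(J(f))>2-\varepsilon$ for all $f\in\MH$.

\medskip
\textbf{Step 3}: \textit{The conformal dimension}. Let $U$ be the Fatou component of $f_0$ containing $-1$. Then $f_0^3:U\to U$ is conformally conjugate to $z\mapsto z^2$. Its fixed internal ray lands at a repelling fixed point $\beta$ of $f_0^3$, and $\re\,(f_0^3)'(\beta)>0$ by Theorem \ref{thm:PLY}. By Lemma \ref{lem:K}(c), $\beta$ cannot have period three, so it is fixed by $f_0$. Hence
\[
X_0:=\overline U\cup f_0(\overline U)\cup f_0^2(\overline U)
\]
is a forward invariant continuum containing the critical value $f_0(-1)$.

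The sets $X_j:=f_0^{-j}(X_0)$ increase with $j$, and they are connected by induction. Indeed, every component of the preimage of a continuum maps onto that continuum, and $f_0(-1)\in X_j$ has only one preimage. Each $X_j$ is a finite union of closures of Fatou components. Since $\sim$ is closed and $X_j$ is connected, $X_j$ lies in one class of $\sim$. Therefore the closure of $\bigcup_jX_j$ lies in one class.

This closure contains $J(f_0)$, because the iterated preimages of $\beta$ are dense in $J(f_0)$. The closure of every Fatou component meets $J(f_0)$, so $\sim$ has only one class. By Theorem \ref{thm:crochet}, $\dim_C(J(f_0))=1$. Finally, $J(f)$ is quasisymmetrically equivalent to $J(f_0)$ for every $f\in\MH$ \cite{MSS83}. So it is connected and has conformal dimension $1$.
\end{proof}

\end{document}
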